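\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\D}{\mathcal D}

\title{General Factor Problem with Vector Degree Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cornu\'ejols gives a polynomial-time algorithm for finding a subgraph in which the degree of each vertex lies in a prescribed one-dimensional jump system.
We extend it to two-dimensional jump systems, which may constrain, for instance, the in-degree and the out-degree jointly.
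The same algorithm handles an arbitrary delta-matroid at any vertex of degree at most five, and an arbitrary even delta-matroid at any vertex.
This proves the conjectured tractability of Boolean edge CSPs with delta-matroid constraints for all languages of arity at most five and for all languages whose relations depend on two partial sums.
Both classes contain relations to which the covering method of Kazda, Kolmogorov, and Rol\'inek does not apply. We do not settle the conjecture for all languages.
On the negative side, we show that jump system intersection is NP-hard when the jump system is represented by a symmetric matrix, over any field of characteristic other than two.
\end{abstract}

\section{Introduction}

\subsection{General Factor Problem}

Let $G=(V,E)$ be a graph with a set $B(v)$ of permitted degrees at each vertex $v$.
The \emph{general factor problem} asks for an edge set whose degree at each $v$ belongs to $B(v)$.
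Lov\'asz~\cite{Lov72} showed that the problem is hard in general, and developed a structure theory for the case where no $B(v)$ has a gap of length two or more.
For that case, Cornu\'ejols~\cite{Cor88} found a polynomial-time algorithm and Seb\H{o}~\cite{Seb93} found a good characterization.
Dudycz and Paluch~\cite{DP17} later solved the optimization version.

Kobayashi~\cite{Kob23} explained their algorithm in terms of the intersection of a jump system with a product of one-dimensional jump systems; see also Seb\H{o}~\cite{Seb26}.
In these works each vertex constrains a single number. Its permitted values split into parity intervals, and a local search changes the interval at no more than two vertices at a time.
This paper studies what happens when a vertex constrains several numbers jointly.

\subsection{Vector Degree Constraints and Edge CSPs}

For $x,y\in\mathbb Z^k$, an \emph{$(x,y)$-step} is a vector $s\in\mathbb Z^k$ with $\|s\|_1=1$ and $\|x+s-y\|_1<\|x-y\|_1$.
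Following Bouchet and Cunningham~\cite{BC95}, we call a non-empty set $J\subseteq\mathbb Z^k$ a \emph{jump system} if the following holds.
\begin{description}
\item[(JUMP)] If $x,y\in J$, $s$ is an $(x,y)$-step, and $x+s\notin J$, then $x+s+t\in J$ for some $(x+s,y)$-step $t$.
\end{description}
It has \emph{constant parity} if all its points have coordinate sums of the same parity.

We regard an edge as a pair of \emph{half-edges}, one at each end. Let $H$ be the set of all half-edges and $H(v)$ the set of those at $v$.
Suppose that $H(v)$ is partitioned into \emph{classes} $H_1(v),\dots,H_{k(v)}(v)$. For $X\subseteq H$, put
\[
d_X(v):=\big(|X\cap H_1(v)|,\dots,|X\cap H_{k(v)}(v)|\big).
\]
An edge set is identified with the set of its half-edges.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{Vector General Factor}\\
\textbf{Input:} A graph $G=(V,E)$ and, for each $v\in V$, classes $H_1(v),\dots,H_{k(v)}(v)$ and a jump system $J_v\subseteq\prod_i\{0,\dots,|H_i(v)|\}$, given as a list.\\
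\textbf{Question:} Find $F\subseteq E$ with $d_F(v)\in J_v$ for all $v\in V$, or decide that none exists.}}
\medskip

The case $k(v)=1$ is the problem solved by Cornu\'ejols.
With $k(v)=2$ we can constrain the pair formed by the in-degree and the out-degree in a digraph, or by the red and the blue degree in an edge-coloured graph.

If every class is a singleton, then $J_v$ is a \emph{delta-matroid}~\cite{Bou87}, and it is called \emph{even} if it has constant parity.
In this case we obtain a \emph{Boolean edge CSP}, that is, a Boolean constraint satisfaction problem in which each variable occurs in exactly two constraints.
Feder~\cite{Fed01} proved that, for a language with constants, allowing only two occurrences cannot make an NP-hard problem easy unless all relations are delta-matroids.
It is conjectured that all delta-matroids are tractable; see~\cite{SZ23}.

Several classes were shown to be tractable in~\cite{Fed01,DF03,GIM03,FF06}.
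Dvo\v{r}\'ak and Kupec~\cite{DK15} reduced even delta-matroids of arity at most five to matching.
Kazda, Kolmogorov, and Rol\'inek~\cite{KKR18} then solved the problem for all even delta-matroids.
They extended their algorithm to efficiently \emph{coverable} delta-matroids, which include the earlier classes when constraints are given as lists.
Coverability asks that the points reachable from any $x\in J$ by double steps over infeasible points lie in an even delta-matroid $M$ with the following property: if $y$ is reachable and $y+s+t\in M\setminus J$, then both $y+s$ and $y+t$ are in $J$.
This already fails for two classes and degree four.

\begin{example}\label{ex:1}
Take classes of sizes $3$ and $1$, and the jump system
\[
J=\{(0,0),\ (2,0),\ (0,1),\ (2,1),\ (3,1)\}.
\]
View it as a Boolean relation of arity four. From $(000,0)$ we reach $(110,0)$ and then $(111,1)$ by double steps over infeasible points.
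An even delta-matroid containing $(000,0)$ and $(111,1)$ must contain one of $(100,1)$, $(010,1)$, $(001,1)$.
These tuples are infeasible, and so are $(100,0)$, $(010,0)$, $(001,0)$. Hence the relation is not coverable.
\end{example}

\subsection{Our Contribution: Beyond Coverable Constraints}

Our main result is the following common extension of Cornu\'ejols's theorem and the theorem on even delta-matroids.

\begin{theorem}\label{thm:main}
{\sc Vector General Factor} can be solved in polynomial time if every vertex $v$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(V1)] $k(v)\le 2$;
\item[(V2)] $v$ has degree at most five;
\item[(V3)] all classes at $v$ are singletons and $J_v$ has constant parity.
\end{enumerate}
\end{theorem}

In (V1) the degree is unbounded, and in (V1) and (V2) the jump system is arbitrary.
A Boolean relation \emph{depends on two partial sums} if its coordinates can be split into two groups so that membership depends only on the number of ones in each group.

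\begin{corollary}\label{cor:dichotomy}
Let $\Gamma$ be a finite set of non-empty Boolean relations that contains $\{0\}$ and $\{1\}$.
Suppose that each relation in $\Gamma$ has arity at most five, depends on two partial sums, or is an even delta-matroid.
Then the edge CSP over $\Gamma$ is in P if all relations are delta-matroids or if $\Gamma$ is in one of Schaefer's tractable classes. Otherwise it is NP-complete.
\end{corollary}

The proof has two new ingredients.
First, we show that it is not necessary to search for an augmenting path.
Suppose that for every edge we know an assignment that is inconsistent only at that edge.
Then any assignment whose total \emph{level} exceeds its number of inconsistent edges can be converted into a solution (Lemma~\ref{lem:convert}).
The level measures how far a vertex has moved from its initial state, and is a truncated analogue of the function $\mathrm{dist}_B$ in~\cite{Kob23}.

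Second, this lets us use a much weaker kind of cover than that of~\cite{KKR18}.
A cover may contain an infeasible point whenever the level gained by rounding it pays for the inconsistencies created.
We prove that such covers exist under each of (V1)--(V3) (Lemma~\ref{lem:cover}).
The idea of replacing constraints by constant-parity ones at all but one or two guessed vertices comes from~\cite{Cor88,Seb93,DP17,FF06,KKR18}.

For even delta-matroids there is a second tractable setting, in which a single large constraint is given by a skew-symmetric matrix~\cite{GIM03}.
Symmetric matrices also define delta-matroids~\cite{Bou88}, and these need not be even.
We show that tractability does not extend to them. We know of no earlier result on the complexity of this case.

\begin{theorem}\label{thm:hard}
Fix a field of characteristic other than two. The following problem is NP-complete.
Given a symmetric matrix $A\in\{0,\pm1\}^{U\times U}$ and a partition $U_1,\dots,U_n$ of $U$, decide whether the principal submatrix $A[S]$ is nonsingular for some set $S$ with $|S\cap U_i|=1$ for all $i$.
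\end{theorem}

The vectors $(|S\cap U_i|)_i$ with $A[S]$ nonsingular form a jump system~\cite{Bou88,KS05}.
Thus the jump system intersection problem of~\cite{Kob23} is NP-hard for this explicit representation, even when each $B(v)$ is $\{1\}$.

\subsection{Organization}

Section~\ref{sec:pre} introduces steps, levels, and covers.
Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, assuming that covers can be constructed.
They are constructed in Section~\ref{sec:cover}.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We write $X\sd Y$ for the symmetric difference, and $X\sd h$ for $X\sd\{h\}$.
In set notation, a non-empty family $\D\subseteq 2^U$ is a delta-matroid if for all $X,Y\in\D$ and $h\in X\sd Y$ there is $h'\in X\sd Y$, possibly equal to $h$, with $X\sd\{h,h'\}\in\D$.
We refer to this as \emph{exchanging from $X$ toward $Y$ at $h$}. Members of $\D$ are \emph{feasible}.
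For $S\subseteq U$, it is immediate from the axiom that the \emph{twist} $\{X\sd S\mid X\in\D\}$ and the \emph{projection} $\{X\cap S\mid X\in\D\}$ are delta-matroids.
So is the \emph{restriction} $\{X\in\D\mid X\subseteq S\}$, if it is non-empty.

\begin{lemma}\label{lem:expand}
A set $J\subseteq\prod_i\{0,\dots,|H_i(v)|\}$ is a jump system if and only if the family $\{S\subseteq H(v)\mid d_S(v)\in J\}$ is a delta-matroid.
\end{lemma}

\begin{proof}
Let $J$ be a jump system. Take $S,T$ in the family, with degree vectors $x,y$, and let $h\in S\sd T$.
Flipping $h$ changes $x$ by a unit vector $s$.
If $s$ is not an $(x,y)$-step, then another element of $S\sd T$ changes $x$ by $-s$, and we flip both.
Otherwise we apply (JUMP), noting that every $(x+s,y)$-step is realized by an element of $(S\sd h)\sd T$.

Conversely, given $x,y\in J$, choose sets $S,T$ with these degree vectors that are nested within each class. The exchange axiom for $S$ and $T$ is then (JUMP).
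\end{proof}

We assume that $G$ has no loops, since a loop can be subdivided by a vertex with permitted degrees $\{0,2\}$.
At a vertex of type (V2) we split the classes into singletons.

A \emph{labeling} is a set $X\subseteq H$ with $d_X(v)\in J_v$ for all $v$.
An edge is \emph{broken} in a set $X\subseteq H$ if exactly one of its halves is in $X$, and $b(X)$ denotes the number of broken edges.
A \emph{factor} is a labeling with no broken edge.

Let $X,Y$ be labelings and let $h\in X\sd Y$ be a half-edge at $v$. A \emph{step from $X$ toward $Y$ at $h$} is the following operation.
If $X\sd h$ is a labeling, we move to it; this is a \emph{single step}.
Otherwise Lemma~\ref{lem:expand} gives $h'\in(X\sd Y)\cap H(v)$ such that $X\sd\{h,h'\}$ is a labeling, and we move to it; this is a \emph{double step}.
Every step shrinks $X\sd Y$.
If the edge of $h$ is the only broken edge of $X$, then a single step produces a factor, and a double step produces a labeling whose only broken edge is the edge of $h'$.

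For an instance $I$ and $F\subseteq E$, let $I[F]$ be the instance with edge set $F$ whose labelings are the intersections of the labelings of $I$ with the half-edges of $F$.
Its constraints are projections, so they are jump systems by Lemma~\ref{lem:expand}.
Under (V1)--(V3) they can be listed in polynomial time, and a labeling of $I[F]$ can be extended to one of $I$ in polynomial time.
If $I[F]$ has no factor, then neither does $I$.

Now let $J$ be a jump system with a base point $x\in J$.
Two points $y,z\in J$ are \emph{linked} if $z=y+s+t$ for unit vectors $s,t$ with $y+s\notin J$. This relation is symmetric.
Let $K\subseteq J$ be the set of points joined to $x$ by a sequence of links. The \emph{level} of $y\in J$ is
\[
\lambda(y):=\begin{cases}
0&\text{if $y\in K$,}\\
1&\text{if $\|y-x\|_1$ is odd,}\\
2&\text{otherwise.}
\end{cases}
\]
Linked points have the same level, and the levels of two points at distance one differ by exactly one.
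A point $y\in K$ is \emph{firm} if $y+s\notin J$ for every $(y,x)$-step $s$.
A set $C$ of integer vectors is a \emph{cover} of $(J,x)$ if
\begin{enumerate}
\item[(C1)] $C$ contains every firm point, and
\item[(C2)] for every $z\in C$ there is $y\in J$ with $\|y-z\|_1\le\lambda(y)$.
\end{enumerate}

We use the following result as a subroutine.

\begin{theorem}[Kazda, Kolmogorov, and Rol\'inek~\cite{KKR18}]\label{thm:kkr}
If every vertex carries an even delta-matroid on its half-edges, given as a list, then one can find a factor, or decide that none exists, in polynomial time.
\end{theorem}

An \emph{even gadget} is an instance of this kind that may also have dangling half-edges.
It \emph{realizes} a set $C$ at $v$ if its dangling half-edges are $H(v)$, and a set $S\subseteq H(v)$ extends to a factor of the gadget exactly when $d_S(v)\in C$.
The next construction is standard.

\begin{lemma}\label{lem:linear}
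Consider a feasible system of linear equations with integer coefficients in bounded integer variables.
Suppose that the indicator variable of each half-edge in $H(v)$ occurs once, with coefficient $\pm1$, and that the absolute values of the coefficients of each other variable sum to two.
Then the subsets of $H(v)$ that extend to a solution are those accepted by an even gadget. Its size is polynomial in the size of the system and the ranges of the variables.
\end{lemma}

\begin{proof}
Make a vertex for each equation. After a shift, each auxiliary variable has a range $\{0,\dots,u\}$, and we replace it by $u$ parallel edges joining its two occurrences. Loops are subdivided.
A negative coefficient is simulated by inserting a vertex with the constraint ``exactly one of two''.
Each equation now says that exactly $c$ of $m$ half-edges are chosen.
We replace it by Tutte's gadget~\cite{Tut54}, which is a complete bipartite graph $K_{m,m-c}$ with the $m$ half-edges attached to the first side, and the constraint ``exactly one'' at every vertex.
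\end{proof}

\section{Algorithm and Correctness}\label{sec:alg}

Throughout this section, $I$ is an instance satisfying the hypothesis of Theorem~\ref{thm:main}.
The hypothesis enters through the following lemma, which is proved in Section~\ref{sec:cover}.

\begin{lemma}\label{lem:cover}
Let $F\subseteq E$, let $J$ be the constraint of $I[F]$ at a vertex $v$, and let $x\in J$.
In polynomial time one can construct an even gadget that realizes a cover of $(J,x)$ at $v$.
\end{lemma}

A \emph{witness} for an edge $e$ is a labeling whose only broken edge is $e$.
We first treat an instance $I[F]$ with $F\ne\emptyset$ in which we are given a witness $X_e$ for every $e\in F$. Until Lemma~\ref{lem:explored}, all labelings are labelings of this instance.

Fix $e_0\in F$ and put $X:=X_{e_0}$. Let $\lambda_v$ be the level function at $v$ with base point $d_X(v)$. For a labeling $Y$ define
\[
\Lambda(Y):=\sum_{v\in V}\lambda_v(d_Y(v)),\qquad \sigma(Y):=\Lambda(Y)-b(Y).
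\]
Since $|Y|\equiv b(Y)$ and $\Lambda(Y)\equiv|Y|-|X|\pmod 2$, the number $\sigma(Y)$ is odd.
We call $Y$ \emph{promising} if $\sigma(Y)\ge1$. Every factor is promising, while $\sigma(X)=-1$.

\begin{lemma}\label{lem:step}
A step from $Y$ at $h$ decreases $\sigma$ by at most two.
It does not decrease $\sigma$ if the edge of $h$ is broken in $Y$, or if it is a single step at a vertex of level zero.
A double step changes no level.
\end{lemma}

\begin{proof}
A double step moves the degree vector along a link, so it preserves all levels. It changes $b$ by at most two, and does not increase $b$ if the edge of $h$ is broken.
A single step changes each of $\Lambda$ and $b$ by exactly one. It decreases $b$ if the edge of $h$ is broken, and it increases $\Lambda$ if the vertex has level zero.
\end{proof}

The next lemma is where the witnesses are needed.

\begin{lemma}\label{lem:convert}
Given a promising labeling $Y$, one can find a factor in polynomial time.
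\end{lemma}

\begin{proof}
As long as a broken edge of $Y$ has a half in $X\sd Y$, take a step from $Y$ toward $X$ at that half.
By Lemma~\ref{lem:step}, $Y$ stays promising. In the end, $Y$ agrees with $X$ on both halves of each of its broken edges.
So either $Y$ is a factor, or its only broken edge is $e_0$ and $\Lambda(Y)\ge2$. Assume the latter.

Call a pair $(P,Q)$ of labelings \emph{aligned} if they are witnesses for the same edge and agree on both halves of it. The pair $(X,Y)$ is aligned.
We transform it by steps at halves of broken edges, and we stop with a factor as soon as a single step occurs.
Until then all steps are double steps, so $\Lambda(P)=0$ and $\Lambda(Q)\ge2$ throughout. In particular $P\ne Q$.

We first show that $Q$ can follow $P$.
Let $(P,Q)$ be aligned, and let $P'=P\sd\{h,h'\}$ arise by a double step at a half $h$ of the broken edge.
Take steps from $Q$ toward $P'$, as long as the current broken edge has a half on which the two labelings differ.
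The first of these steps is at $h$.
When they end, the resulting labeling $Q'$ agrees with $P'$ on its broken edge. That edge is therefore broken in $P'$, so it is the edge of $h'$, and $(P',Q')$ is aligned.
We have
\[
P'\sd Q'\subseteq P'\sd Q\subseteq (P\sd Q)\cup\{h,h'\},
\]
and neither $h$ nor $h'$ is in $P'\sd Q'$. Hence $P'\sd Q'\subseteq P\sd Q$.

Now choose an edge $e$ that has a half in $P\sd Q$.
As long as the broken edge of $P$ is not $e$, it is unbroken in $X_e$, so one of its halves lies in $P\sd X_e$.
Take a step from $P$ toward $X_e$ at that half, and let $Q$ follow.
After at most $2|F|$ steps of $P$, the common broken edge is $e$.
The pair then agrees on $e$, so $P\sd Q$ has become strictly smaller.
We repeat this with another edge. As $P\sd Q$ cannot become empty, a single step occurs within $|F|$ rounds.
\end{proof}

It remains to find a promising labeling. One that is closest to $X$ has a simple form.

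\begin{lemma}\label{lem:minimal}
Let $Y$ be a promising labeling with $|X\sd Y|$ minimum, and let $W$ be the set of vertices at which $Y$ has positive level. Then
\begin{enumerate}
\item[(i)] no edge other than $e_0$ is broken in $Y$;
\item[(ii)] $\Lambda(Y)=1+b(Y)$, and hence $|W|\le2$;
\item[(iii)] $d_Y(v)$ is firm for every $v\notin W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y\ne X$, and no step from $Y$ toward $X$ gives a promising labeling. We apply Lemma~\ref{lem:step} three times.
A broken edge other than $e_0$ would have a half in $X\sd Y$, and a step there would not decrease $\sigma$. This proves (i).
If $\sigma(Y)\ge3$, then every step would leave $Y$ promising. Thus $\sigma(Y)=1$, which proves (ii).
Finally, let $v\notin W$. Every $(d_Y(v),d_X(v))$-step is realized by a half-edge in $X\sd Y$.
If one of them led to a feasible point, we would have a single step at a vertex of level zero. This proves (iii).
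\end{proof}

\begin{lemma}\label{lem:explored}
Given a witness for every edge of $I[F]$, one can find a factor of $I[F]$, or decide that none exists, in polynomial time.
\end{lemma}

\begin{proof}
For each $v$, let $C_v$ be the cover given by Lemma~\ref{lem:cover} with base point $d_X(v)$.
Enumerate $\varepsilon\in\{0,1\}$, a set $W$ of at most two vertices, and feasible degree vectors $y_w$ for $w\in W$ with $\sum_{w\in W}\lambda_w(y_w)=1+\varepsilon$.
There are polynomially many choices. For each, look for a set $Z$ of half-edges such that
\begin{itemize}
\item $d_Z(w)=y_w$ for $w\in W$, and $d_Z(v)\in C_v$ for $v\notin W$;
\item no edge is broken in $Z$ if $\varepsilon=0$, and exactly $e_0$ is broken if $\varepsilon=1$.
\end{itemize}
Theorem~\ref{thm:kkr} solves this problem. We use the gadgets of Lemma~\ref{lem:cover} outside $W$ and those of Lemma~\ref{lem:linear} in $W$. If $\varepsilon=1$, we subdivide $e_0$ by a vertex with the constraint ``exactly one of two''.

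If a factor exists, then a promising labeling exists. By Lemma~\ref{lem:minimal} and (C1), one of the searches succeeds.

Conversely, suppose that $Z$ is found. For each $v\notin W$, use (C2) to choose a feasible $y_v$ with $\|y_v-d_Z(v)\|_1\le\lambda_v(y_v)$.
Flip $\|y_v-d_Z(v)\|_1$ half-edges at $v$ so that the degree vector becomes $y_v$. The result is a labeling $Y$.
Each flip breaks at most one edge, so
\[
\sigma(Y)\ \ge\ (1+\varepsilon)+\sum_{v\notin W}\lambda_v(y_v)-\varepsilon-\sum_{v\notin W}\|y_v-d_Z(v)\|_1\ \ge\ 1.
\]
Lemma~\ref{lem:convert} now gives a factor.
\end{proof}

To obtain the witnesses, we enlarge $F$ one edge at a time. Algorithm~\ref{alg:repair} does this for an instance $I[T]$ with one broken edge.

\begin{algorithm}
\KwInput{An instance $I[T]$ and a witness $X$ for an edge $e_0\in T$.}
\KwOutput{A factor of $I[T]$, or ``none''.}
$F\gets\{e_0\}$, \ $X_{e_0}\gets X$\;
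\While{\rm true}{
Apply Lemma~\ref{lem:explored} to $I[F]$, with the restrictions of $X_e$ for $e\in F$\;
\lIf{\rm $I[F]$ has no factor}{\Return{\rm ``none''}}
Extend the factor of $I[F]$ to a labeling $Y$ of $I[T]$, and set $Z\gets X$\;
\While{\rm the broken edge of $Z$ is in $F$}{
Take a step from $Z$ toward $Y$ at a half of that edge\;
\lIf{\rm $Z$ is a factor}{\Return{$Z$}}
}
Let $e$ be the broken edge of $Z$, and set $X_e\gets Z$ and $F\gets F\cup\{e\}$\;
}
\caption{Repairing one broken edge}\label{alg:repair}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Algorithm~\ref{alg:repair}, no edge of $F$ is broken in $Y$.
So a broken edge of $Z$ in $F$ has a half in $Z\sd Y$, and the step in the inner loop is defined.
Each step shrinks $Z\sd Y$, and it either yields a factor or leaves exactly one broken edge.
Hence every iteration of the outer loop ends with a correct answer or with a witness for a new edge. The algorithm runs in polynomial time.

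To solve $I$, start with any labeling and $T=\emptyset$, and add the edges to $T$ one at a time.
If the new edge is broken, run Algorithm~\ref{alg:repair} on $I[T]$ and extend its output to a labeling of $I$.
If it returns ``none'', then $I$ has no factor. Otherwise we reach $T=E$ with a factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If all relations are delta-matroids, apply Theorem~\ref{thm:main}. By Lemma~\ref{lem:expand}, a delta-matroid that depends on two partial sums satisfies (V1).
If $\Gamma$ is in one of Schaefer's tractable classes, then even the unrestricted CSP is in P. Otherwise the unrestricted CSP is NP-hard~\cite{Sch78}.
Feder~\cite{Fed01} proved that if $\Gamma$ contains both constants and a relation that is not a delta-matroid, and its CSP is NP-hard, then so is its edge CSP.
\end{proof}

\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

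We treat the three types of vertices separately. Conditions (V1) and (V2) are inherited by $I[F]$.

\subsection{When $k(v)\le2$}

By adding an empty class if necessary, we may assume that $J\subseteq\mathbb Z^2$. Let $\chi_1=(1,0)$ and $\chi_2=(0,1)$.
Two lattice points are \emph{neighbours} if they are at distance one. Define the octagon
\[
O:=\Big\{p\in\mathbb Z^2\ \Big|\ c^\top p\le\max_{y\in J}c^\top y\ \text{ for all }c\in\{0,\pm1\}^2\Big\}.
\]
Our aim is to use the points of $O$ with the parity of $x$ as a cover. We will see that this can fail only if $K$ is a grid.

\begin{claim}\label{clm:circuit}
Suppose that $q\notin J$ has a neighbour in $J$. Then for every $y\in J$ there is a $(q,y)$-step $t$ with $q+t\in J$.
\end{claim}

\begin{proof}
Let $q+s\in J$ with $s$ a unit vector. If $s$ is a $(q,y)$-step, we are done. Otherwise $-s$ is a $(q+s,y)$-step, and (JUMP) gives $t$.
\end{proof}

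The next claim is a special case of a theorem of Lov\'asz on jump systems and boxes~\cite{Lov97}. We include a proof.

\begin{claim}\label{clm:square}
Every unit lattice square that has a corner in $O$ has a corner in $J$.
\end{claim}

\begin{proof}
Translate the square to $\{0,1\}^2$, and suppose that its distance from $J$ is $\mu\ge1$.
By reflecting coordinates, we may assume that a nearest point of $J$ has both coordinates at least $1$.
With $r:=\mu+2\ge 3$, this point lies in $L:=\{(i,r-i)\mid1\le i\le r-1\}$.
Since a corner of the square is in $O$, the set $J$ contains a point with $y_1\le1$, a point with $y_2\le1$, and a point with $y_1+y_2\le2$.

For $1\le i\le r-2$, let $q_i:=(i,r-1-i)$.
The points $q_i$, $q_i-\chi_1$, and $q_i-\chi_2$ are at distance less than $\mu$ from the square, so none of them is in $J$.
If $q_i+\chi_1\in J$, then Claim~\ref{clm:circuit}, applied to a point with $y_1\le1$, gives $q_i+\chi_2\in J$. The converse holds by symmetry.
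Therefore $L\subseteq J$. Applying Claim~\ref{clm:circuit} again, we see that
\begin{equation}\label{eq:nobelow}
\text{no $y\in J$ satisfies $y\le q_i$ for any $i$.}
\end{equation}

Take $y\in J$ with $y_1+y_2\le r-1$. Suppose that $y_1\ge r-1$, so that $y_2\le0$.
Applying (JUMP) toward $(1,r-1)$ with the step $-\chi_1$, we find that one of $y-\chi_1$, $y-2\chi_1$, and $y-\chi_1+\chi_2$ is in $J$.
This point has a smaller first coordinate, a second coordinate at most $1$, and a coordinate sum at most $r-1$.
By repeating this, or by arguing symmetrically if $y_2\ge r-1$, we may assume that $y_1,y_2\le r-2$.
Then $y\le q_i$ for $i=\max\{y_1,1\}$, which contradicts (\ref{eq:nobelow}).
\end{proof}

A \emph{parity interval} is a set of the form $\{a,a+2,\dots,b\}$, and a \emph{grid} is a product of two parity intervals.

\begin{claim}\label{clm:grid}
Suppose that $p\in O$ is at distance at least two from $J$. Then the four points $p\pm\chi_1\pm\chi_2$ are in $J$. If one of them is in $K$, then $K$ is a grid.
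\end{claim}

\begin{proof}
The first assertion follows from Claim~\ref{clm:square}. Translate so that $p=(0,0)$.
Apply Claim~\ref{clm:circuit} to $q=(0,-1)$. Since $(0,0)\notin J$, no point $(0,j)$ with $j\ge0$ is in $J$.
Applying it to $(0,1)$ excludes $j\le0$.
Thus $0$ is not in the projection $\pi_1(J)$ of $J$ on the first coordinate. Similarly, $0\notin\pi_2(J)$.

For $i=1,2$, let $I_i$ be the largest parity interval containing $\pm1$ such that $I_i\subseteq\pi_i(J)$ and the integers between consecutive elements of $I_i$ are not in $\pi_i(J)$.
If $c,c+2\in I_1$, then (JUMP) shows that $(c,j)\in J$ if and only if $(c+2,j)\in J$.
So whether $(c,j)\in J$ does not depend on the choice of $c\in I_1$. The same holds with the coordinates interchanged.
It follows that $R:=I_1\times I_2$ is contained in $J$, and that its points are joined by links.

It remains to show that no link leaves $R$.
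Let $y\in R$ and $z=y+s+t\in J$, where $y+s\notin J$ and $z\ne y$. By symmetry, assume that $s=\chi_1$.
Since $(y_1+1,y_2)\notin J$, the points $(y_1+1,\pm1)$ are not in $J$ either. They have the neighbours $(y_1,\pm1)$ in $J$, and $(y_1+1,0)\notin J$.
As in the first paragraph, Claim~\ref{clm:circuit} gives $y_1+1\notin\pi_1(J)$.
Hence $z=y+2\chi_1$, and $y_1+2\in I_1$ by the maximality of $I_1$. Thus $z\in R$.
\end{proof}

We now define the cover. The set $K$ can be computed from the list of $J$.

If $K$ is a grid, let $C:=K$. Conditions (C1) and (C2) are clear.
The set $C$ is described by equations $|S\cap H_i(v)|=a_i+2\alpha_i$ for $i=1,2$, where $a_i$ is a constant and $\alpha_i$ is a bounded integer variable. So Lemma~\ref{lem:linear} applies.

Otherwise, let $C:=\{p\in O\mid \|p-x\|_1\text{ is even}\}$. This set contains $K$, so (C1) holds.
For (C2), let $p\in C$. If $p\in J$, take $y=p$. If $p$ has a neighbour $y\in J$, then $\lambda(y)=1$.
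In the remaining case, Claim~\ref{clm:grid} shows that $y:=p+\chi_1+\chi_2$ is in $J\setminus K$, and so $\lambda(y)=2$.
Finally, $C$ is described by the equations
\[
|S\cap H_1(v)|=\xi_1,\qquad |S\cap H_2(v)|=\xi_2,\qquad \xi_1=x_1+\alpha+\beta,\qquad \xi_2=x_2+\alpha-\beta
\]
in integer variables. The eight inequalities defining $O$ become bounds on $\xi_1,\xi_2,\alpha,\beta$, and each of these variables occurs exactly twice. Again Lemma~\ref{lem:linear} applies.

\subsection{When $v$ has degree at most five}

We regard $J$ as a delta-matroid $\D$ on a set $U$ with $|U|\le5$, twisted so that the base point is $\emptyset$.
Call a set \emph{near} if it is at distance at most one from $\D$.
A firm set $S$ is feasible, has even size, and has no feasible subset of size $|S|-1$.
Every feasible set of odd size has level one.
So it suffices to find an even delta-matroid that consists of near sets of even size and contains all firm sets. It can then be used as a gadget with one vertex.

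\begin{claim}\label{clm:evenpart}
Let $\D$ be a delta-matroid on at most five elements that contains $\emptyset$ and has no feasible set of size one or five. Then its feasible sets of even size form a delta-matroid.
\end{claim}

\begin{proof}
Exchanging from $\emptyset$ shows that
\begin{equation}\label{eq:triple}
\text{each element of a feasible triple lies in a feasible pair contained in that triple.}
\end{equation}
Let $X,Y$ be feasible sets of even size, and let $u\in X\sd Y$. We need $w\in (X\sd Y)\setminus\{u\}$ with $X\sd\{u,w\}\in\D$.
This is clear if $|X\sd Y|=2$ or $X\sd u\notin\D$. So assume that $|X\sd Y|=4$ and that $X\sd u$ is feasible, and hence a triple. There are four cases.
\begin{itemize}
\item Suppose that $|X|=4$ and $Y=\emptyset$. By (\ref{eq:triple}), $X\setminus\{u\}$ contains a feasible pair, which has the required form.
\item Suppose that $X$ and $Y$ are disjoint pairs. Then $u\in Y$. By (\ref{eq:triple}), $u$ forms a feasible pair with an element of $X$, and this pair has the required form.
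\item Suppose that $|U|=5$, $X=U\setminus\{b\}$, and $Y=\{a,b\}$. Then $u\in X\setminus\{a\}$. By (\ref{eq:triple}), $a$ lies in a feasible pair contained in $X\setminus\{u\}$, and this pair has the required form.
\item Suppose that $|U|=5$, $X=\{a,b\}$, and $Y=U\setminus\{b\}$. Then $u\in Y\setminus\{a\}$. Exchange from $Y$ toward $\{a,b,u\}$ at $b$. Since $U\notin\D$, we obtain a feasible set $\{a,b,u,w\}$ with $w\in Y\setminus\{a,u\}$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{clm:split}
Let $\D$ be a delta-matroid that contains $\emptyset$ and a set $S$ of size four.
If $S$ contains no feasible singleton, or contains no feasible triple, then $S$ is the union of two feasible pairs.
\end{claim}

\begin{proof}
Restrict $\D$ to $S$. Twisting by $S$ interchanges the two hypotheses and preserves the conclusion, so assume that there is no feasible singleton.
By Claim~\ref{clm:evenpart}, the feasible sets of even size form a delta-matroid.
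Exchanging from $\emptyset$ toward $S$ shows that the graph of feasible pairs has no isolated vertex.
If this graph has no perfect matching, then it is a star. But exchanging from $S$ toward $\emptyset$ at the centre gives a feasible pair that avoids the centre, a contradiction.
\end{proof}

Let $\mathcal M(\D)$ be the family of subsets of $U$ that can be partitioned into feasible pairs, including $\emptyset$. It is the matching delta-matroid of a graph, and hence an even delta-matroid~\cite{Bou89}.
If $|U|=5$ and $\emptyset,U\in\D$, then all its members are near, because every set of size four is adjacent to $U$.

A feasible set is \emph{isolated} if no feasible set is at distance one from it.

\begin{claim}\label{clm:isolated}
Let $\D$ be a delta-matroid on at most five elements with an isolated set $S$.
Then some even delta-matroid consists of near sets and contains all feasible sets with the parity of $S$.
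\end{claim}

\begin{proof}
Twist so that $S=\emptyset$. If no set of size five is feasible, apply Claim~\ref{clm:evenpart}.
Otherwise take $\mathcal M(\D)$, which contains all feasible sets of size four by Claim~\ref{clm:split}.
\end{proof}

We construct the cover by distinguishing three cases.

\medskip\noindent\textbf{Case 1:} $|U|=5$ and $U\in\D$.
Take $\mathcal M(\D)$. It contains $\emptyset$ and all feasible pairs. By Claim~\ref{clm:split}, it contains every firm set of size four.

\medskip\noindent\textbf{Case 2:} No set of size five is feasible, and some firm set $S$ has size four.
Then $S$ is isolated, and Claim~\ref{clm:isolated} applies.

\medskip\noindent\textbf{Case 3:} No firm set has size four.
Then every firm set is contained in $U':=\{u\in U\mid\{u\}\notin\D\}$.
The set $\emptyset$ is isolated in the restriction of $\D$ to $U'$, and we apply Claim~\ref{clm:isolated} to this restriction.

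\subsection{When the constraint has constant parity}

Here $J$ is a projection of the even delta-matroid $J_v$. Let $C$ be the set of points of $J$ with the parity of $x$.
Then $K\subseteq C\subseteq J$, so $C$ is a cover.
A point of $J_v$ projects into $C$ exactly when its sum over the deleted coordinates has a certain fixed parity.
Thus $C$ is realized by a vertex carrying $J_v$, with its deleted half-edges joined to a gadget for this parity condition. Such a gadget is given by Lemma~\ref{lem:linear}.
This completes the proof of Lemma~\ref{lem:cover}.

\section{Jump Systems Given by Symmetric Matrices}\label{sec:hard}

In Theorem~\ref{thm:main} the constraints are listed. We now show that, without constant parity, a matrix representation cannot take the place of the list.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in NP is clear. We reduce from the following problem, which is NP-complete~\cite{FHW80}.
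Given a loopless digraph $(N,R)$ and distinct nodes $s_1,t_1,s_2,t_2$, decide whether there are node-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.
We may assume that no arc enters $s_1$ or $s_2$, and that every node is reachable from $\{s_1,s_2\}$.

Let $N':=N\setminus\{s_1\}$, and let $M$ be the node--arc incidence matrix with the row of $s_1$ deleted.
Let $\chi_u$ denote the unit vector of $u\in N'$, and put $a:=\chi_{t_1}-\chi_{s_2}$ and $b:=\chi_{t_2}$.
Up to sign, these are the columns that edges $s_2t_1$ and $s_1t_2$ would have in $M$. Define
\[
A:=\begin{pmatrix} ab^\top+ba^\top & M\\ M^\top & 0\end{pmatrix},
\]
a symmetric $\{0,\pm1\}$ matrix indexed by $N'\cup R$.
The parts of the partition are the singletons in $N'$ and, for each $u\in N\setminus\{s_1,s_2\}$, the set of arcs entering $u$.
A set meets every part exactly once if and only if it has the form $N'\cup F$, where $F$ contains one arc entering each node other than $s_1$ and $s_2$.

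For such a set, the matrix $M_F$ of the columns in $F$ has one more row than it has columns.
Define its cofactor vector $g$ by $g^\top z=\det(M_F\ z)$ for all $z$.
Laplace expansion along the rows and the columns in $F$ gives
\[
\det A[N'\cup F]=\pm\, g^\top(ab^\top+ba^\top)\,g=\pm\,2\det(M_F\ a)\det(M_F\ b).
\]
Since $2\ne0$, this is nonzero exactly when both $F\cup\{s_2t_1\}$ and $F\cup\{s_1t_2\}$ are spanning trees, with directions ignored.

Suppose that this holds. Then $F$ is a spanning forest with two components.
By the condition on in-degrees, the components are arborescences rooted at $s_1$ and $s_2$.
The node $t_1$ is not in the component of $s_2$, and $t_2$ is not in the component of $s_1$. So $F$ contains the two required paths.

Conversely, since every node is reachable from $\{s_1,s_2\}$, two such paths extend to two disjoint arborescences that are rooted at $s_1$ and $s_2$ and together span $N$.
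Their arc set $F$ gives a nonsingular submatrix.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have extended Cornu\'ejols's theorem to two-dimensional jump systems, and proved the conjecture on Boolean edge CSPs for arity at most five.
The conjecture for arbitrary delta-matroids is not proved here.
Section~\ref{sec:alg} reduces it to a local question: a finite language of delta-matroids is tractable if every projection of its relations has, at every base point, a cover that is an even delta-matroid.
We do not know whether such covers always exist. The first cases left by our constructions are degree six and dimension three.

Theorem~\ref{thm:main} concerns feasibility only.
The conversion in Lemma~\ref{lem:convert} does not control edge weights, and it remains open whether the optimization results of~\cite{DP17,Kob23} extend to two dimensions.

\end{document}
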